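\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bc}{\mathbb C}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bp}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cc}{\mathbf c}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title{Rigidity of maps between Grassmann manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} {\it Let $f\colon \G_{n,k}\to \G_{m,l}$ be a continuous map of complex (resp. quaternionic) Grassmann manifolds of arbitrary dimensions, where $k\le n/2$ and $l\le m/2$. We determine $f^*$ when $k\ge 3$ and $m\le \frac76(n-2)$, and also when $k\ge 9$ and $m\le 2n-k-l-4$. Either $f^*$ vanishes in positive degrees, or it agrees with the homomorphism induced by a standard inclusion up to a grading automorphism. The coefficient $2$ of $n$ is best possible. In the same ranges we decide when there are only finitely many homotopy classes of maps, and we show that every non-constant holomorphic map is a standard inclusion.}

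\section{Introduction}

This paper concerns the classification, up to rational homotopy, of continuous maps from one Grassmann manifold to another. The question of Ramani and Sankaran \cite{rs} and of Sankaran and Sarkar \cite{ss} about degrees of maps is the part of this problem in which the two manifolds have the same dimension. Their aim was a topological counterpart of the rigidity theorem of Paranjape and Srinivas \cite{ps}. We make no assumption on the dimensions, and we determine the entire induced homomorphism.

For $\F=\bc$ or $\mathbb H$, let $\F\G_{n,k}$ be the manifold of $k$-dimensional subspaces of $\F^n$, and put $\G_{n,k}=\bc\G_{n,k}$. We study maps $\F\G_{n,k}\to\F\G_{m,l}$ with $k\le n/2$ and $l\le m/2$. Let $c_i$ and $\bar c_i$ be the Chern classes of the tautological bundle $\gamma_{n,k}$ and of its complement. The cohomology rings in the complex and quaternionic cases differ only by a doubling of degrees, and we use the same symbols in both.

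If $k\le l$ and $n-k\le m-l$, there are the maps $V\mapsto\iota(V)\oplus W$, where $\iota$ is a linear injection and $W$ is a fixed subspace meeting the image of $\iota$ trivially. If $n-k\le l$, one may also first replace $V$ by its annihilator in the dual space. We call all these maps {\it standard inclusions}. Their induced homomorphisms can be composed with a {\it grading automorphism} $c_i\mapsto\lambda^ic_i$. The problem is to decide when there is nothing else.

For self-maps the answer is known. After work of Glover and Homer \cite{gh1}, Hoffman \cite{hoffman} classified the endomorphisms of $H^*(\G_{n,k};\bq)$ which do not kill $c_1$. Lin \cite{lin} recently proved that the others vanish in positive degrees. For related results on maps of non-zero degree between other flag manifolds, see \cite{dhz,mandal}.

For two different Grassmann manifolds, the earlier results are mainly vanishing theorems. Chakraborty and Sankaran \cite{cs} treated the case where $l<k$, $m-l<n-k$ and $n-k$ is large. Xiong's proof \cite{xiong} of the Reiner--Tudose conjecture \cite{rt} shows that, for $l\le k$, the classes $c_1,\dots,c_l$ satisfy no relation of weight less than $(k-l+1)(n-k-l+1)+l$. This gives vanishing when $m$ is below that bound, but says nothing about $l>k$. Chakraborty and Masuti \cite{cm} obtained vanishing for some $l>k$ when $m=n$ is large. They left open the determination of the homomorphisms for arbitrary $l>k$, even when $m=n$.

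Our results hold when $2\le k\le n/2$, $1\le l\le m/2$, and one of the following conditions is satisfied:
\begin{enumerate}
\item[(A)] $k\ge3$ and $m\le\frac76(n-2)$;
\item[(B)] $m\le 2n-k-l-4$ and $m<\frac{k+7}{8}\,n$.
\end{enumerate}
Condition (A) does not restrict $l$. When $k\ge9$, the second inequality of (B) follows from the first.

\begin{theorem}\label{main}
Assume {\rm (A)} or {\rm (B)}. Let $K$ be a subfield of $\bc$, and let $\varphi\colon H^*(\F\G_{m,l};K)\to H^*(\F\G_{n,k};K)$ be a homomorphism of graded $K$-algebras. Then one of the following holds, where $\lambda\in K^\times$:
\begin{enumerate}
\item[(i)] $\varphi$ vanishes in positive degrees;
\item[(ii)] $k\le l$, $n-k\le m-l$, and $\varphi(c_i(\gamma_{m,l}))=\lambda^ic_i$ for all $i$;
\item[(iii)] $n-k\le l$, and $\varphi(c_i(\gamma_{m,l}))=\lambda^i\bar c_i$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{homotopy}
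Assume {\rm (A)} or {\rm (B)}, or else that $5\le k\le l\le (n-3)/2$ and $m\ge 2l$ is arbitrary. Then there are infinitely many homotopy classes of maps $\F\G_{n,k}\to\F\G_{m,l}$ if and only if $k\le l$ and $n-k\le m-l$.
\end{theorem}

\begin{theorem}\label{holomorphic}
Assume {\rm (A)} or {\rm (B)}. Then every non-constant holomorphic map $\G_{n,k}\to\G_{m,l}$ is a standard inclusion.
\end{theorem}

If $m=n\ge14$, then (A) or (B) holds for all $k\ge2$ and all $l$. For these $n$ and $k$, Theorem \ref{main} therefore contains the theorems of Hoffman and Lin and solves the problem of Chakraborty and Masuti. Theorem \ref{holomorphic} was proved for $m<n$ by Naldi and Occhetta \cite{no}, and for $m=n$ by Occhetta and Tondelli \cite{ot}.

The main difficulty lies in the case $m>n$. When $m\le n$, a homomorphism lifts to the quantum cohomology ring of $\G_{n,k}$, which is reduced. This is the starting point of \cite{lin}, and it is not available for $m>n$. Instead we view $\varphi$ as a factorization of $z^m$ up to an error term, and we differentiate the error along the vector fields $\sum_a x_a^{i+1}\partial/\partial x_a$ in the Chern roots. The resulting differential equations can be solved. This reduces the problem to a question about a plane curve and its mirror image, which we answer with the logarithmic Bogomolov--Miyaoka--Yau inequality.

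For fixed $k\ge9$ and $l\ge2k$, the range (B) is optimal up to an additive constant. For $k=2$ there are non-standard homomorphisms with $m$ close to $3n/2$, so the second inequality of (B) cannot simply be dropped. See Example \ref{examples}. We do not claim that the constants $7/6$ and $9$ are optimal, and we leave the following open.

\medskip\noindent
{\bf Question:} For sufficiently large $k$, does the conclusion of Theorem \ref{main} hold whenever $m\le 2n-3$? It fails for $m=2n-2$.
\medskip

In \S2 we translate the problem into an identity of polynomials. The differential equations are derived and solved in \S3, and the result on curves is proved in \S4. The theorems are deduced in \S5.

\section{Cohomology of Grassmann manifolds}

We use complex coefficients, halve all cohomological degrees, and assume $2\le k\le n/2$. Let $P=\bc[x_1,\dots,x_k]$, and let $S=\bc[p_1,\dots,p_k]$ be the ring of symmetric polynomials, where $p_j=\sum_ax_a^j$. Write $e_j$, $h_j$ and $s_\nu$ for the elementary, complete and Schur polynomials. Then
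$$R:=H^*(\G_{n,k};\bc)=S/I,\qquad I=(h_j: j>n-k),$$
with $c_j=e_j$ and $\bar c_j=(-1)^jh_j$. The $s_\nu$ with at most $k$ rows and $\nu_1\le n-k$ form a basis of $R$, and the other $s_\nu$ vanish in $R$. Note that $I$ is zero in degrees $\le n-k$.

We need different generators of $I$. Put $A(u)=\prod_a(u-x_a)$, and define $q_t\in S$, of degree $n-t$, by
\begin{equation}\label{q}
u^n\equiv q_0+q_1u+\cdots+q_{k-1}u^{k-1}\pmod{A(u)}.
\end{equation}
Since $u^n/A(u)=\sum_jh_ju^{n-k-j}$, the polynomial $A$ divides $u^n$ over a quotient ring of $S$ exactly when $I$ maps to zero. Hence $I=(q_0,\dots,q_{k-1})$. As $\dim R=\binom nk$ is finite, the $q_t$ form a regular sequence, and $S$ is free of rank $\binom nk$ over $\bc[q_0,\dots,q_{k-1}]$.

Let $I_t$ be the ideal generated by the $q_{t'}$ with $t'\ne t$. The ring $S/I_0$ is the quantum cohomology ring, and the case $t=0$ of part (i) below is the way in which its reducedness is used in \cite{lin}.

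\begin{lemma}\label{reduced}
{\rm (i)} Let $t\in\{0,1\}$, and let $M\in S[z]$ be monic of positive degree. If some power of $z$ lies in $(M)+I_t[z]$, then $M(0)\in I$.

{\rm (ii)} The ideal $(q_2,\dots,q_{k-1})$ is prime.
\end{lemma}

\begin{proof}
The rings $S/I_0$, $S/I_1$ and $S/(q_2,\dots,q_{k-1})$ are free of rank $\binom nk$ over $\bc[q_0]$, $\bc[q_1]$ and $\bc[q_0,q_1]$ respectively. So they embed in their generic fibres. The geometric points of these fibres are the monic factors of degree $k$ of
$$u^n-q_0,\qquad u^n-q_1u,\qquad u^n-q_1u-q_0.$$
These polynomials are separable, so each has $\binom nk$ such factors. Therefore the three rings are reduced.

In (i), $M$ specializes to a power of $z$ at every zero of $I_t$. Hence $M(0)\in I_t\subset I$.

The monodromy group of $u^n-q_1u-q_0$ contains an $n$-cycle (take $q_1=0$) and an $(n-1)$-cycle (take $q_0=0$). It also contains a transposition, since $u^n-nu$ has $n-1$ distinct critical values. So it is the full symmetric group. Thus the third generic fibre is a field, which proves (ii).
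\end{proof}

For a non-zero $\xi\in R$, let $\tp(\xi)$ be the largest degree in which $\xi$ has a non-zero component. Put
$$\cc(\lambda)=\prod_a(1+\lambda x_a)=\sum_i\lambda^ic_i,\qquad\text{so that}\quad \cc(\lambda)^{-1}=\sum_i\lambda^i\bar c_i.$$
For $\lambda\ne0$ we have $\tp\cc(\lambda)=k$ and $\tp\cc(\lambda)^{-1}=n-k$. Complex powers of $\cc(\lambda)$ are defined by the binomial series.

\begin{lemma}\label{powers}
If $\lambda\neq0$, $\operatorname{Re}\kappa\ge0$ and $\kappa\ne0,1$, then $\tp\cc(\lambda)^{-\kappa}\ge2(n-k)$.
\end{lemma}

\begin{proof}
By the Cauchy and hook-content formulas \cite[Chapter I]{mac}, the coefficient of $s_\nu$ in $\prod_a(1-x_a)^{-\kappa}$ is a positive multiple of $\prod_{(i,j)\in\nu}(\kappa+j-i)$. This is non-zero for $\nu=(n-k,n-k)$.
\end{proof}

\noindent
{\bf Homomorphisms as factorizations}

Let $\varphi\colon H^*(\G_{m,l};\bc)\to R$ be a graded homomorphism, and let $\xi$ be the image of the total Chern class of $\gamma_{m,l}$. Then $\tp\xi\le l$ and $\tp\xi^{-1}\le m-l$. So Theorem \ref{main} amounts to the assertion that
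\begin{equation}\label{goal}
\xi=\cc(\lambda)^{\pm1}\quad\text{for some }\lambda\in\bc.
\end{equation}
Suppose that $\xi\ne1$. Conditions (A) and (B) remain true if $m$ or $l$ is decreased. After exchanging $\xi$ and $\xi^{-1}$ if necessary, we may thus assume that
$$1\le l=\tp\xi\le\tp\xi^{-1}=m-l.$$
Put $\delta=m-n$ and give $z$ degree $1$. Lift the components of $\xi$ to homogeneous elements $\xi_i\in S$, and set
$$F=\sum_{i=0}^l(-1)^i\xi_iz^{l-i}\in S[z].$$
Define $G$, of degree $m-l$, from $\xi^{-1}$ in the same way. Both are monic in $z$, and
\begin{equation}\label{factor}
z^m=FG+\rho,\qquad \rho=\sum_{t=0}^{k-1}q_tr_t,\qquad F(0),\,G(0)\notin I,
\end{equation}
where $r_t\in S[z]$ is homogeneous of degree $\delta+t$. By Lemma \ref{reduced}(i),
\begin{equation}\label{nonzero}
r_0\ne0,\qquad r_1\ne0,\qquad\text{and in particular }\delta\ge0 .
\end{equation}
This notation and normalization are in force throughout \S3.

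\section{Differential equations for the error term}

For $i\ge0$ let $L_i=\sum_ax_a^{i+1}\partial/\partial x_a$, with $L_iz=0$. These well-known derivations satisfy
$$L_ip_j=jp_{i+j},\qquad [L_i,L_j]=(j-i)L_{i+j}.$$

Call a sequence $(y_t)_{t\ge0}$ in an $S$-module {\it recurrent} if $u^t\mapsto y_t$ defines an $S$-linear map on $S[u]/(A)$. All its terms are then $S$-linear combinations of the first $k$, and $y_n=\sum_{t<k}q_ty_t$ by \eqref{q}. In a vector space over $\bc(x)=\bc(x_1,\dots,x_k)$, the recurrent sequences are those of the form $y_t=\sum_av_ax_a^t$.

Extend $r_0,\dots,r_{k-1}$ to a recurrent sequence in $S[z]$. Then $r_t$ has degree $\delta+t$, and $r_n=\rho$. Define
$$J_{t,i}=L_ir_t+(n-t)r_{t+i},$$
which has degree $\delta+t+i$. By Euler's formula,
\begin{equation}\label{euler}
J_{t,0}=mr_t-z\,\partial_zr_t.
\end{equation}
If $r_t=\sum_av_ax_a^t$, then $J_{t,i}=\sum_a(L_iv_a+nx_a^iv_a)x_a^t$. So $(J_{t,i})_t$ is recurrent for each $i$, and
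\begin{equation}\label{Lrho}
L_i\rho=J_{n,i}=\sum_{t<k}q_tJ_{t,i}.
\end{equation}
This calculation is valid for any choice of $r_0,\dots,r_{k-1}$. It therefore also shows that $L_iI\subset I$, so that $L_i$ acts on $R$.

\begin{lemma}\label{syzygy}
Let $M\in S[z]$ be a monic divisor of $F$, and let $T=S[z]/(M)$. For all $t,i\ge0$, the image in $T$ of
$$E_{t,i}=J_{t,0}\,L_iM-J_{t,i}\,L_0M$$
lies in $IT$. In particular, $M$ divides $E_{t,i}$ if $l+\delta+t+i\le n-k$.
\end{lemma}

\begin{proof}
Write $FG=MH$. By \eqref{factor}, $L_i\rho=-H\,L_iM$ in $T$ for every $i$. Hence $E_{n,i}=0$ in $T$, by \eqref{Lrho}. The sequence $(E_{t,i})_t$ is recurrent, so $\sum_{t<k}q_tE_{t,i}=0$ in $T$.

The $q_t$ form a regular sequence on the free $S$-module $T$. Every coefficient of a relation among them therefore lies in $IT$. This proves the first assertion for $t<k$, and hence for all $t$. The second follows because $IT$ is zero in degrees $\le n-k$.
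\end{proof}

Let $\K$ be an algebraic closure of $\bc(x)$. The $L_i$ extend uniquely to $\K$. The next lemma says that a few equations force all the others. Its proof is a small calculation of the kind made in \cite{ff}.

\begin{lemma}\label{witt}
Suppose that $y_0,\dots,y_4\in\K$ satisfy
\begin{equation}\label{flat}
L_iy_t=(t-n)y_{t+i}
\end{equation}
for all $t,i\ge0$ with $t+i\le4$. Then there are constants $\eta_1,\dots,\eta_k\in\bc$ such that $y_t=\sum_a\eta_ax_a^{t-n}$ for $0\le t\le 4$.
\end{lemma}

\begin{proof}
Put $y_t=-L_ty_0/n$ for all $t\ge0$. This agrees with the given elements. We have $y_t=\sum_a\eta_ax_a^{t-n}$, where $\eta_a=-\frac1nx_a^{n+1}\partial y_0/\partial x_a\in\K$.

We claim that \eqref{flat} holds whenever $t+i<n$. For $i=0$ it follows from $[L_0,L_t]=tL_t$. For $i\ge1$ we use induction on $d=t+i$. Let $5\le d<n$, put $b=n-d>0$, and set
$$w_i=L_iy_{d-i}-(d-i-n)y_d\qquad(1\le i\le d).$$
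Apply $[L_i,L_j]=(j-i)L_{i+j}$ to $y_{d-i-j}$. The induction hypothesis gives
\begin{equation}\label{linear}
(b+i+j)(w_j-w_i)=(j-i)w_{i+j}\qquad(i,j\ge1,\ i+j\le d).
\end{equation}

Consider any solution of \eqref{linear} with $w_1=0$. The pairs $(i,j)=(1,2),(1,3),(1,4)$ give
$$w_3=(b+3)w_2,\qquad 6w_5=(b+3)(b+4)(b+5)w_2.$$
The pair $(2,3)$ gives $w_5=(b+2)(b+5)w_2$. Hence $b(b+1)(b+5)w_2=0$, so $w_2=0$. The pairs $(1,j)$ then show that all $w_j$ vanish.

Since $w_i=b+i$ solves \eqref{linear}, every solution is a multiple of this one. Our solution has $w_d=0$ by the definition of $y_d$, so it is zero. This proves the claim.

As $2k-2<n$, the claim gives $\sum_a(L_i\eta_a)x_a^{t-n}=0$ for $0\le t,i<k$. Using the invertibility of the Vandermonde matrix twice, we get $L_i\eta_a=0$ for $i<k$, and then that all partial derivatives of $\eta_a$ vanish. Thus $\eta_a\in\bc$.
\end{proof}

We write $x^\alpha=x_1^{\alpha_1}\cdots x_k^{\alpha_k}$ and $|\alpha|=\sum_a\alpha_a$.

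\begin{proposition}\label{roots}
Suppose that $m\le2n-k-l-4$. Then the square-free part of $F$ is a product $F_1\cdots F_k$ of monic homogeneous polynomials in $P[z]$ such that the polynomials $\Phi_a=F_a|_{z=1}\in P$ have the following properties.
\begin{enumerate}
\item[(i)] $\Phi_a$ is non-constant, its constant term is $1$, and $\pi\Phi_a=\Phi_{\pi(a)}$ for every permutation $\pi$ of the variables.
\item[(ii)] Every monomial $x^\alpha$ of $\Phi_a$ satisfies $m\alpha_a\ge n|\alpha|$.
\item[(iii)] Every common zero of $\Phi_1$ and $\Phi_2$ in $\bc^k$ satisfies $x_1=x_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M\in S[z]$ be the square-free part of $F$, and let $\sigma\in\K$ be a root of $M$. It is a simple root, and it is non-zero because $F(0)\ne0$. We have $(L_iM)(\sigma)=-(\partial_zM)(\sigma)\,L_i\sigma$, and $L_0\sigma=\sigma$ by homogeneity.

The hypothesis says that $l+\delta+4\le n-k$. So Lemma \ref{syzygy} gives
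$$J_{t,i}(\sigma)=J_{t,0}(\sigma)\,\frac{L_i\sigma}{\sigma}\qquad(t+i\le4).$$
Put $y_t=r_t(\sigma)/\sigma^m$. For $t+i\le4$, using \eqref{euler}, we obtain
$$\sigma^mL_iy_t=(L_ir_t)(\sigma)-J_{t,0}(\sigma)\frac{L_i\sigma}{\sigma}=(L_ir_t-J_{t,i})(\sigma)=(t-n)r_{t+i}(\sigma).$$
By Lemma \ref{witt} there are constants $\eta_a$, uniquely determined by $\sigma$, such that
\begin{equation}\label{solution}
r_0(\sigma)=\sigma^m\sum_a\eta_ax_a^{-n},\qquad r_1(\sigma)=\sigma^m\sum_a\eta_ax_a^{1-n}.
\end{equation}

We claim that exactly one $\eta_a$ is non-zero. If all were zero, the minimal polynomial of $\sigma$ over the fraction field of $S$ would divide both $F$ and $r_0$ in $S[z]$. By \eqref{factor} and Lemma \ref{reduced}(i), its constant term would lie in $I$. This contradicts $F(0)\notin I$.

Now suppose that $\eta_a\ne0$. Let $M_\sigma\in P[z]$ be the minimal polynomial of $\sigma$ over $\bc(x)$. It is homogeneous, and all its roots satisfy \eqref{solution} with the same constants. Extend the order of vanishing along $x_a=0$ to a valuation $v$ of $\K$. For each root $\sigma'$ of $M_\sigma$, the element $r_0(\sigma')$ is integral over $P$. Hence \eqref{solution} gives
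\begin{equation}\label{slope}
v(\sigma')\ge n/m>1/2.
\end{equation}
Thus the non-zero form $M_\sigma(0)$ is divisible by a power of $x_a$ whose exponent exceeds half the degree of the form. This can happen for only one $a$, which proves the claim. Call this $a$ the {\it type} of $\sigma$.

Let $F_a$ be the product of the distinct $M_\sigma$ with $\sigma$ of type $a$. Since $M$ and $r_0$ have symmetric coefficients, $\pi F_a=F_{\pi(a)}$. Together with $F(0)\neq0$ this gives (i). Property (ii) follows from \eqref{slope}, since the part of $\Phi_a$ of degree $j$ is, up to sign, the $j$th elementary symmetric function of the roots of $F_a$.

Finally, if $\sigma$ has type $a$, then by \eqref{solution} the polynomial $M_\sigma$ divides both $x_a^nr_0-\eta_az^m$ and $r_1-x_ar_0$ in $P[z]$. So at any zero of $\Phi_a$, with $z=1$, we have $r_0\ne0$ and $x_a=r_1/r_0$. This proves (iii).
\end{proof}

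When $k$ and $l$ are both large, the hypothesis of Proposition \ref{roots} can fail even for $m=n$. In that situation we eliminate $F$ from the equations.

\begin{proposition}\label{large}
Suppose that $l\ge2\delta+4$, $k\ge\delta+3$, $n-k\ge2\delta+3$ and $l+\delta+3<n$. Then \eqref{goal} holds.
\end{proposition}

\begin{proof}
{\it Step 1: elimination of $F$.} Take $M=F$ in Lemma \ref{syzygy}, and put
$$N_{t,i}=J_{0,0}J_{t,i}-J_{0,i}J_{t,0}.$$
Fix $i$. By \eqref{Lrho}, we have in $T=S[z]/(F)$
$$\sum_{t<k}q_tN_{t,i}=J_{0,0}L_i\rho-J_{0,i}L_0\rho=-GE_{0,i}.$$
By Lemma \ref{syzygy} we can write $E_{0,i}=\sum_{t<k}q_tB_t$, with $B_t\in T$ homogeneous of degree $l+\delta+i+t-n$. The $q_t$ form a regular sequence on $T$, so $N_{t,i}+GB_t\in IT$ for $t<k$.

Let $(t,i)$ be one of $(1,1),(1,2),(2,1)$. Then $t<k$, and $B_t=0$ because its degree is negative. Also $N_{t,i}$ has degree at most $2\delta+3$. This is at most $n-k$, so $N_{t,i}=0$ in $T$. It is also less than $l$, so $N_{t,i}=0$ in $S[z]$.

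\smallskip
{\it Step 2: $r_0$ and $r_1$ are monomials in $z$.} By \eqref{nonzero} and \eqref{euler}, $J_{0,0}\ne0$. In the field $\bc(p_1,\dots,p_k,z)$ put
$$y_t=r_t/z^m,\qquad D_i=L_i+\frac{J_{0,i}}{J_{0,0}}\,z\partial_z .$$
Then $D_iy_t-(t-n)y_{t+i}=N_{t,i}/(z^mJ_{0,0})$. Since $N_{0,i}=N_{t,0}=0$, Step 1 shows that
\begin{equation}\label{flat2}
D_iy_t=(t-n)y_{t+i}\qquad(t+i\le3).
\end{equation}

As $\partial_zy_0\ne0$, the elements $y_0,p_1,\dots,p_k$ form a transcendence basis. Let $\partial_0,\partial_1,\dots,\partial_k$ be the corresponding partial derivatives. Then
$$D_i=-ny_i\partial_0+\sum_{h=1}^khp_{h+i}\partial_h\qquad(i\le3).$$
For degree reasons, $r_0$ and $r_1$ involve only $z,p_1,\dots,p_{\delta+1}$. So $y_1$ is algebraic over $\bc(y_0,p_1,\dots,p_{\delta+1})$.

Suppose that $\partial_jy_1\ne0$ for some $j\ge1$, and take $j$ maximal. Then $j+2\le\delta+3\le k$. The equation $D_1y_1=(1-n)y_2$ gives $\partial_hy_2=0$ for $h>j+1$, and
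$$(1-n)\,\partial_{j+1}y_2=j\,\partial_jy_1.$$
Applying $\partial_{j+2}$ to $D_2y_1=(1-n)y_3$ and to $D_1y_2=(2-n)y_3$ gives
$$(1-n)\,\partial_{j+2}y_3=j\,\partial_jy_1,\qquad (2-n)\,\partial_{j+2}y_3=(j+1)\,\partial_{j+1}y_2.$$
These three equations force $2-n=j+1$, which is absurd.

Hence $\partial_hy_1=0$ for all $h\ge1$. Now $D_0y_1=(1-n)y_1$ reads $ny_0\partial_0y_1=(n-1)y_1$, so $y_1^n/y_0^{n-1}$ is constant. By \eqref{nonzero}, $r_1^n$ is a non-zero constant multiple of $z^mr_0^{n-1}$. The multiplicity in $r_0$ of any irreducible polynomial other than $z$ is therefore divisible by $n$. Since $\deg r_0=\delta<n$, we conclude that
$$r_0=\beta_0z^\delta,\qquad r_1=\beta_1z^{\delta+1}\qquad\text{with }\beta_0,\beta_1\in\bc^\times.$$

\smallskip
{\it Step 3: determination of $\xi$.} If $\delta>0$, then \eqref{factor} gives $F(0)G(0)\in(q_2,\dots,q_{k-1})$. This is impossible by Lemma \ref{reduced}(ii), as $F(0),G(0)\notin I$. So $\delta=0$, and $E_{0,1}=n\beta_1(\lambda L_1F-zL_0F)$ with $\lambda=\beta_0/\beta_1$.

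In $R[z^{-1}]$ write $\log(z^{-l}F)=-\sum_{j\ge1}\psi_jz^{-j}/j$, where $\psi_j$ has degree $j$. By Lemma \ref{syzygy}, $(\lambda L_1-zL_0)\log(z^{-l}F)$ contains no negative powers of $z$. That is,
$$j\psi_{j+1}=\lambda L_1\psi_j\qquad(j\ge1).$$
Write $\psi_1=\kappa\lambda p_1$. By induction $\psi_j=\kappa\lambda^jp_j$, and so $\xi=\cc(\lambda)^\kappa$. Here $\kappa\ne0$, and both $\tp\xi$ and $\tp\xi^{-1}$ are less than $m=n\le2(n-k)$. Lemma \ref{powers} now gives $\kappa=\pm1$.
\end{proof}

\section{A curve and its mirror image}

{\it This section is independent of the preceding ones.} Its purpose is to show that properties (ii) and (iii) of Proposition \ref{roots} can rarely hold together. We use two known results.

The first is the logarithmic Bogomolov--Miyaoka--Yau inequality (\cite{miyaoka}, \cite{kns}; see also \cite[\S2]{orevkov}). Let $D$ be a simple normal crossing divisor on a smooth complex projective surface $X'$, and suppose that $U=X'\setminus D$ is affine. Put
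$$\vol(U)=\limsup_{N\to\infty}\frac{2\,h^0(X',N(K_{X'}+D))}{N^2}.$$
When positive, this is the self-intersection of the nef part of the Zariski decomposition of $K_{X'}+D$. The inequality states that if $\vol(U)>0$, then
\begin{equation}\label{bmy}
\vol(U)\le3\chi(U),
\end{equation}
where $\chi$ is the topological Euler characteristic.

The second is due to Teissier \cite{te1,te2}. Let $g=0$ and $\tilde g=0$ be reduced plane curve germs at a point $p$, with Milnor numbers $\mu_p$ and $\tilde\mu_p$. Let $g'$ and $\tilde g'$ be general linear combinations of the partial derivatives of $g$ and of $\tilde g$ respectively. The local intersection numbers satisfy
\begin{equation}\label{teissier}
(g,g')_p=\mu_p+\operatorname{ord}_pg-1\le2\mu_p,\qquad (g',\tilde g')_p\le\sqrt{\mu_p\tilde\mu_p}.
\end{equation}
The last of these is the inequality for the mixed multiplicity of the two Jacobian ideals.

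\begin{proposition}\label{mirror}
Let $g\in\bc[x,y]$ be irreducible, with $\deg_xg>8\deg_yg>0$. Then the equations $g(x,y)=g(y,x)=0$ have a solution in $\bc^2$ with $x\ne y$.
\end{proposition}

\begin{proof}
Put $d=\deg_xg$ and $e=\deg_yg$. Let $Y$ be the closure of $\{g=0\}$ in $X=\bp^1\times\bp^1$, and let $\tilde Y$ be its image under the exchange of the factors. These are distinct irreducible curves, and $Y\cdot\tilde Y=d^2+e^2$. The divisor $C=Y+\tilde Y$ is ample, so $U=X\setminus C$ is affine.

Suppose that the conclusion fails. Then $Y\cap\tilde Y$ consists of at most $d+e$ points on the diagonal, at most $e$ points on $x=\infty$, and at most $e$ points on $y=\infty$. Let $\mu$ be the sum of the Milnor numbers of $Y$. Then
$$\chi(Y)=\chi(\tilde Y)=2-2(d-1)(e-1)+\mu,$$
and this number is at most $2$ since $Y$ is irreducible. From $\chi(U)=4-2\chi(Y)+\#(Y\cap\tilde Y)$ we get
\begin{equation}\label{chi}
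0\le\chi(U)\le4(d-1)(e-1)-2\mu+d+3e.
\end{equation}

Next we bound $\vol(U)$ from below. Now let $x,y$ denote local coordinates on $X$, and let $g,\tilde g$ denote local equations of $Y,\tilde Y$. The ideals
$$\mathfrak a=\tilde g\cdot(g,g_x,g_y)+g\cdot(\tilde g,\tilde g_x,\tilde g_y)$$
define an ideal sheaf on $X$ whose zeros are the singular points of $C$. The sheaf $\mathfrak a\otimes\cO(K_X+C)$ is locally generated by $dx\wedge dy$ and by the exterior products of $dg/g$ or $d\tilde g/\tilde g$ with $dx$ or $dy$.

Let $X'\to X$ be an embedded resolution of $C$, and let $D$ be the reduced preimage of $C$. The generators just listed pull back to local sections of $\cO(K_{X'}+D)$. Hence
$$H^0\bigl(X,\mathfrak a^N\otimes\cO(N(K_X+C))\bigr)\subset H^0\bigl(X',N(K_{X'}+D)\bigr).$$
Since $K_X+C$ is ample, counting conditions gives
$$\vol(U)\ge(K_X+C)^2-\sum_p\mult(\mathfrak a_p),$$
where $\mult$ is the Hilbert--Samuel multiplicity.

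At a singular point $p$ of $Y$ not lying on $\tilde Y$, we have $\mathfrak a_p\supset(g_x,g_y)$, so $\mult(\mathfrak a_p)\le\mu_p$. The same holds with the two curves exchanged. At a point $p\in Y\cap\tilde Y$, the ideal $\mathfrak a_p$ contains $\tilde gg'$ and $g\tilde g'$. By \eqref{teissier},
\begin{align*}
\mult(\mathfrak a_p)&\le(\tilde g,g)_p+(\tilde g,\tilde g')_p+(g',g)_p+(g',\tilde g')_p\\
&\le(\tilde g,g)_p+3(\mu_p+\tilde\mu_p).
\end{align*}
Summing over $p$, we obtain
$$\vol(U)\ge2(d+e-2)^2-(d^2+e^2)-6\mu .$$
When this is combined with \eqref{chi}, the terms in $\mu$ cancel:
$$\vol(U)-3\chi(U)\ge d(d-8e+1)+e^2-5e-4\ge e^2+11e-2>0.$$
Here we used $d\ge8e+1$ and $e\ge1$. Thus $\vol(U)>3\chi(U)\ge0$, contrary to \eqref{bmy}.
\end{proof}

\section{Proofs of Main Results}

\begin{proof}[Proof of Theorem \ref{main}]
We may take $\F=\bc$. We may also take $K=\bc$, because $\lambda$ is read off from the image of the first Chern class. Adopt the normalization of \S2. We must prove \eqref{goal}.

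\smallskip
{\it Assume first that {\rm (B)} holds.} Then $m<2n$ and $8\delta<(k-1)n$. Let $\Phi_1,\dots,\Phi_k$ be as in Proposition \ref{roots}. Every non-constant monomial $x^\alpha$ of $\Phi_1$ has $\alpha_1>0$. Let $\theta$ be the maximum of
$$\frac{\alpha_3+\cdots+\alpha_k}{\alpha_1+\alpha_2}$$
over these monomials, and call $x^\alpha$ {\it extremal} if it attains the maximum.

The polynomial $\Phi_1$ is symmetric in $x_2,\dots,x_k$. So an extremal monomial has $\alpha_2\le\alpha_j$ for all $j\ge3$, since otherwise exchanging these two exponents would increase the ratio. Proposition \ref{roots}(ii) then gives
$$\delta\alpha_1\ge n(\alpha_2+\cdots+\alpha_k)\ge(k-1)n\,\alpha_2.$$
Therefore $\alpha_1>8\alpha_2$ for every extremal monomial.

Write $\theta=b/b'$ with integers $b\ge0$ and $b'>0$. Choose general $\zeta_3,\dots,\zeta_k\in\bc$, and put
$$g_\varepsilon(x,y)=\Phi_1(\varepsilon^bx,\ \varepsilon^by,\ \varepsilon^{-b'}\zeta_3,\dots,\varepsilon^{-b'}\zeta_k).$$
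This is a polynomial in $\varepsilon,x,y$. The polynomial $g_0$ has constant term $1$, and its other monomials are exactly the $x^{\alpha_1}y^{\alpha_2}$ with $x^\alpha$ extremal.

Give $x$ weight $1$ and $y$ weight $-8$. The part of $g_0$ of lowest weight is a non-zero constant, so the same is true of each irreducible factor $g$ of $g_0$. Hence $\deg_xg>8\deg_yg$ for all these factors. In particular, $g_0(x,y)$ and $g_0(y,x)$ are coprime.

Their common zeros are therefore isolated, and so they persist under small perturbations. For $\varepsilon\ne0$, all common zeros of $g_\varepsilon(x,y)$ and $g_\varepsilon(y,x)$ lie on $x=y$, by Proposition \ref{roots}(iii). Hence the same holds for $\varepsilon=0$.

By Proposition \ref{mirror}, no irreducible factor of $g_0$ involves $y$. Moreover $g_0\in\bc[x]$ cannot have two distinct roots, as these would give a common zero off the diagonal. So $g_0=(1-\lambda x)^j$ for some $\lambda\ne0$ and $j\ge1$.

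In particular, some extremal monomial has $\alpha_1=1$. Since $m<2n$, Proposition \ref{roots}(ii) forces $|\alpha|=1$ for this monomial. Thus $\theta=0$. Consequently $\Phi_1$ does not involve $x_3,\dots,x_k$, and $\Phi_1=(1-\lambda x_1)^j$.

The roots of $F$ are therefore $\lambda x_1,\dots,\lambda x_k$. By symmetry they have a common multiplicity $\kappa\ge1$, so $l=\kappa k$ and $\xi=\cc(\lambda)^\kappa$. If $\kappa\ge2$, Lemma \ref{powers} gives $m\ge2k+2(n-k)=2n$, a contradiction. So $\xi=\cc(\lambda)$.

\smallskip
{\it Now assume that {\rm (A)} holds.} This means that $k\ge3$ and $6\delta+14\le n$. The second inequality of (B) holds, since $m<\frac76n<\frac{k+7}8n$. If $l\le2\delta+3$, then
$$m+k+l\le\tfrac32n+3\delta+3\le2n-4.$$
If $k\le\delta+2$, then, using $l\le m/2$,
$$m+k+l\le\tfrac32n+\tfrac52\delta+2\le2n-4.$$
In both cases (B) holds and we are done.

In the remaining case $l\ge2\delta+4$ and $k\ge\delta+3$. We also have $n-k\ge n/2\ge2\delta+3$ and $l+\delta+3\le(n+3\delta)/2+3<n$. So Proposition \ref{large} applies.
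\end{proof}

\begin{proof}[Proof of Theorem \ref{homotopy}]
Suppose that $k\le l$ and $n-k\le m-l$. The manifold $\F\G_{n,k}$ has self-maps of arbitrarily large degree \cite{friedlander,shiga}. A self-map which multiplies $c_1$ by $\lambda$ has degree $\lambda^{k(n-k)}$, so infinitely many $\lambda\in\bz$ occur. Composing with a standard inclusion gives infinitely many homotopy classes.

Suppose now that $k>l$ or $n-k>m-l$. If $5\le k\le l\le(n-3)/2$, then $m\le n-k+l-1$. It follows that
$$m+k+l\le n+2l-1\le2n-4,\qquad m<\tfrac32n\le\tfrac{k+7}{8}n.$$
So (A) or (B) holds in every case. By Theorem \ref{main}, every map induces zero in reduced rational cohomology.

We conclude as in \cite{cs}. The rationalization of $\F\G_{m,l}$ is the homotopy fibre of a map between products of rational Eilenberg--MacLane spaces of even degrees, and $\F\G_{n,k}$ has no cohomology in odd degrees. So every map becomes null-homotopic when the target is rationalized (cf.\ \cite{gh2}). For maps from a finite complex to a simply connected complex of finite type, rationalization is finite-to-one on homotopy classes \cite[II.5]{hmr}.
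\end{proof}

\begin{proof}[Proof of Theorem \ref{holomorphic}]
Put $X=\G_{n,k}$ and $\gamma=\gamma_{n,k}$. Let $f\colon X\to\G_{m,l}$ be holomorphic and non-constant, and put $\mathcal E=f^*\gamma_{m,l}$. Then $c_1(\mathcal E)\ne0$. We apply Theorem \ref{main}, replacing $X$ by the dual Grassmann manifold in case (iii). We may thus assume that $c(\mathcal E)=\cc(\lambda)$ with $\lambda\ne0$, where now $2\le k\le n-2$.

We claim that this condition implies $\mathcal E\cong\gamma\oplus\cO^{l-k}$, for any $m$ and $l$. Note that it forces $l\ge k$ and $m-l\ge n-k$. We use induction on $m$.

If $m=n$, then $f$ is a non-constant endomorphism of $X$. It is an automorphism by \cite{ps}. By Chow's description of the automorphisms of $X$, the bundle $\mathcal E$ is isomorphic to $\gamma$ or, when $n=2k$, to $(\cO^n/\gamma)^*$. The latter does not have total Chern class of the form $\cc(\lambda)$, since $h_2\ne e_2$ in $R$. So $\mathcal E\cong\gamma$.

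For the induction step, recall that if a vector bundle on $X$ has vanishing top Chern class and is generated by a space of sections, then a general section in that space has no zero. If $m-l>n-k$, this applies to $\cO^m/\mathcal E$. Projection from a general vector of $\bc^m$ then gives a map to $\G_{m-1,l}$ with the same bundle $\mathcal E$, and the claim follows.

If $l>k$, it applies to $\mathcal E^*$. Intersection with a general hyperplane gives a map to $\G_{m-1,l-1}$ whose bundle $\mathcal E'$ satisfies $\mathcal E/\mathcal E'\cong\cO$. By induction $\mathcal E'\cong\gamma\oplus\cO^{l-k-1}$. The extension splits, because $H^1(X,\gamma)=H^1(X,\cO)=0$. This proves the claim.

Since $H^0(X,\gamma^*)=(\bc^n)^*$, the inclusion $\gamma\oplus\cO^{l-k}\to\cO^m$ is induced by a linear map $\bc^n\oplus\bc^{l-k}\to\bc^m$. Every vector of $\bc^n\oplus\bc^{l-k}$ lies in some fibre $V\oplus\bc^{l-k}$, so this linear map is injective. Thus $f$ is a standard inclusion.
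\end{proof}

We end with the examples mentioned in \S1. Observe that any $\xi\in R$ with constant term $1$, $\tp\xi\le l$ and $\tp\xi^{-1}\le m-l$ defines a graded homomorphism $H^*(\G_{m,l};\bc)\to R$.

\begin{example}\label{examples}
(i) Let $l\ge2k$ and $m=2n+l-2k$. The holomorphic map $V\mapsto V\oplus V\oplus\bc^{l-2k}$ has $\xi=\cc(1)^2$. By Lemma \ref{powers} this is not of the form \eqref{goal}. So, for fixed $k$ and $l$, the coefficient $2$ of $n$ in (B) cannot be increased in Theorem \ref{main} or in Theorem \ref{holomorphic}.

(ii) The Schubert class $w=e_kh_{n-k-1}=e_{k-1}h_{n-k}\in R$ has degree $n-1$. Its square is zero, since $e_kh_{n-k}=0$ in $R$. Thus $\xi=1+w$ defines a homomorphism with $(m,l)=(2n-2,n-1)$ which is not of the form \eqref{goal}.

(iii) Let $k=2$ and $n\ge6$, and take
$$\xi=(1+e_2x_1)(1+e_2x_2)=1+c_1c_2+c_2^3.$$
Then $\xi^{-1}=\sum_j(-1)^je_2^jh_j=\sum_j(-1)^js_{(2j,j)}$, whose top degree is $3\lfloor n/2\rfloor-3$. We obtain a homomorphism
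$$H^*(\G_{3\lfloor n/2\rfloor+3,\,6};\bq)\to H^*(\G_{n,2};\bq)$$
which kills the first two Chern classes but not the third.
\end{example}

\end{document}
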